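\documentclass[preprint,aps,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\xb}{\bar x}
\newcommand{\ta}{\tilde a}
\newcommand{\Li}{\mathrm{Li}_2}
\begin{document}
\title{Scalar and Tensor Operators in $B\to\phi K^*$ Decays at Next-to-Leading Order\\ and a Bound from the Higgs Boson Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transverse $B\to\phi K^*$ amplitudes generated by $b\to s\bar ss$ scalar and tensor operators. Hatanaka and Yang bounded their effective coefficients $\ta_{23,25}$ by $(6\text{--}7)\times10^{-4}$ for Higgs penguins in the minimal supersymmetric standard model (MSSM), and left other sources open. We obtain the following results.
(1) We derive the $O(\alpha_s)$ vertex and spectator kernels in closed form and give the leading-power amplitude with next-to-leading logarithmic accuracy. The strong phase, previously a fit parameter, is $10^\circ$--$16^\circ$ for Higgs exchange.
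(2) For any heavy new physics, the only tree-level source below dimension eight is the 125 GeV Higgs boson. Its undetected width gives $(|\ta_{23}|^2+|\ta_{25}|^2)^{1/2}<7.4\times10^{-5}$ for arbitrary complex couplings, and $4.8\times10^{-6}$ for a standard strange Yukawa coupling. No annihilation model is used. The dimension-eight remainder is given explicitly.
(3) For MSSM Higgs penguins, $B_s\to\mu^+\mu^-$ lowers the bound to about $10^{-6}$ or less.
\end{abstract}
\maketitle

\section{Introduction}

The polarization fractions of $B^0\to\phi K^*(892)^0$ measured by LHCb are \cite{LHCb}
\begin{equation}
f_L=0.497\pm0.019\pm0.015,\qquad f_\perp=0.221\pm0.016\pm0.013 .
\end{equation}
In the standard model (SM) the transverse amplitudes are suppressed by at least one power of $1/m_b$. Weak annihilation can bring them to the observed size \cite{Kagan,BRY}. In QCD factorization (QCDF), however, this contribution is endpoint divergent and has to be fitted.

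Four-quark tensor operators offer another explanation, because they produce a transverse $\phi$ at leading power \cite{Kagan,DY}. The data then call for an effective coefficient of $(4\text{--}9)\times10^{-3}$ \cite{DY,CLY}. The Fierz-equivalent scalar operators were favored in \cite{DIL}. Scalar and tensor operators continue to be considered for related modes \cite{CKKN}.

Hatanaka and Yang \cite{HY} examined the operators induced by neutral-Higgs penguins in the MSSM. A combined fit to $B\to\phi K^*$ and $B\to K\eta^{(\prime)}$ gave
\begin{equation}
|\ta_{23}|\le7.1\times10^{-4},\qquad|\ta_{25}|\le6.1\times10^{-4}.
\label{old}
\end{equation}
The fit uses leading-order tensor amplitudes with free strong phases and a model of annihilation. As its authors point out, it does not cover new physics (NP) that generates tensor operators directly. Beneke, Li and Vernazza \cite{BLV} later showed that leptonic decays exclude visible Higgs effects in the minimally flavor-violating MSSM at large $\tan\beta$. In that limit the operators considered here are absent.

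Corrections of $O(\alpha_s)$ to these operators were included in \cite{HKWY}, with leading-logarithmic Wilson coefficients. The vertex and spectator functions are not written out there. Vertex kernels for a general operator basis are known for $B\to D^{(*)}L$, with a pseudoscalar or longitudinal light meson $L$ \cite{Cai}.

In this paper we calculate the transverse kernels in the scheme of the two-loop anomalous dimensions, which completes the amplitude at next-to-leading logarithmic (NLL) order. We then bound it without assuming a particular model. Two known ideas enter: the operators violate hypercharge and have no dimension-six counterpart \cite{JMS} (see \cite{AGC} for the semileptonic case), and the undetected Higgs width limits $h\to bs$ \cite{CHM}. That width also limits $h\to s\bar s$, so it controls the whole Higgs-exchange amplitude. The resulting bound is about ten times stronger than (\ref{old}) and holds for a much larger class of theories.

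Section \ref{sec:form} presents the amplitude and the origin of the operators. Section \ref{sec:num} contains the bounds, and Sec.~\ref{sec:sum} the summary. The kernels are derived in the Appendices.

\section{Formulation}\label{sec:form}

\subsection{NP operators}

We keep the numbering of \cite{DY,HY} and write
\begin{equation}
{\cal H}^{\rm NP}=-\frac{G_F}{\sqrt2}\lambda_t\sum_ic_iO_i+{\rm h.c.},\qquad\lambda_t=V_{tb}V_{ts}^*,
\end{equation}
with
\begin{equation}
O_{15}=\bar s(1+\gamma_5)b\;\bar s(1+\gamma_5)s,\qquad
O_{23}=\bar s\sigma_{\mu\nu}(1+\gamma_5)b\;\bar s\sigma^{\mu\nu}(1+\gamma_5)s .
\end{equation}
Here $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$, and each bilinear is a color singlet. The color-crossed operators are redundant:
\begin{equation}
O_{16}=-\tfrac12O_{15}-\tfrac18O_{23},\qquad O_{24}=-6O_{15}+\tfrac12O_{23}.
\label{fierz}
\end{equation}
Reversing the sign of $\gamma_5$ gives $O_{17}$ and $O_{25}$. All other four-quark operators create the $\phi$ constituents with opposite helicities. They therefore give no transverse amplitude at leading power.

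Let $S$ and $T$ denote the Dirac structures of $O_{15}$ and $O_{23}$. We use the $\overline{\rm MS}$ scheme of \cite{BMU} in $D=4-2\epsilon$ dimensions. In this scheme (\ref{fierz}) has no $O(\epsilon)$ terms, and
\begin{equation}
\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma(1+\gamma_5)\otimes\gamma^\mu\gamma^\nu\gamma^\rho\gamma^\sigma(1+\gamma_5)
=(64-96\epsilon)S-(16-14\epsilon)T+\text{evanescent}.
\label{scheme}
\end{equation}
Penguin contractions of these operators join $s_L$ to $s_R$. They vanish for $m_s=0$, which we assume in the QCD corrections. The operators thus evolve exactly like their $\Delta F=2$ analogues.

\subsection{$B\to\phi K^*$ amplitudes at next-to-leading order}

For the negative-helicity amplitude we define $\ta_{23}$ by
\begin{equation}
\langle\phi\bar K^*|c_{15}O_{15}+c_{23}O_{23}|\bar B\rangle
=\ta_{23}\,\langle\phi|\bar s\sigma_{\mu\nu}(1+\gamma_5)s|0\rangle\langle\bar K^*|\bar s\sigma^{\mu\nu}(1+\gamma_5)b|\bar B\rangle .
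\end{equation}
At leading order this is the coefficient in (\ref{old}). In terms of the tensor form factors at $q^2=m_\phi^2$ and the decay momentum $p_c$,
\begin{equation}
|\overline H^{\rm NP}_{--}|=2\sqrt2\,G_F|\lambda_t\ta_{23}|f_\phi^T\left[2m_Bp_cT_1+(m_B^2-m_{K^*}^2)T_2\right].
\label{amp}
\end{equation}
The coefficient $\ta_{25}$ of $\overline H_{++}$ follows by parity, with $(c_{15},c_{23})\to(c_{17},c_{25})$.

At leading power in $1/m_b$ we find
\begin{equation}
\ta_{23}=c_{23}+\frac{c_{23}}{2N_c}\left[1+\frac{\alpha_sC_F}{4\pi}V_{23}+3r\right]
-\frac{c_{15}}{8N_c}\left[1+\frac{\alpha_sC_F}{4\pi}V_{15}-r\right].
\label{main}
\end{equation}
The vertex corrections, derived in Appendix \ref{app:v}, are
\begin{align}
V_{15}&=\int_0^1dx\,\Phi_\phi(x)\left[-4L+2+2\pi i+k(x)+g(x)\right],\nonumber\\
V_{23}&=\int_0^1dx\,\Phi_\phi(x)\left[12L-8-6\pi i-3k(x)+g(x)\right].
\label{V}
\end{align}
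Here $L=\ln(m_b^2/\mu^2)$, $\xb=1-x$, $\Phi_M$ is the transverse twist-2 distribution amplitude, and
\begin{align}
k(x)&=(x-\xb)\left(\frac{\ln x}{\xb}-\frac{\ln\xb}{x}\right),\nonumber\\
g(x)&=2\Li\!\left(-\frac{\xb}{x}\right)+\frac{\ln x}{\xb}-2\pi i\ln x-(x\leftrightarrow\xb).
\end{align}
The antisymmetric function $g$ drops out for the $\phi$. The spectator term, derived in Appendix \ref{app:s}, is
\begin{equation}
r=\frac{\pi\alpha_sC_F}{N_c}\,\frac{f_Bf^T_{K^*}}{m_B\lambda_BT_1}
\int_0^1\frac{dx}{x}\Phi_\phi(x)\int_0^1\frac{dy}{\bar y}\Phi_{K^*}(y),
\label{r}
\end{equation}
where $1/\lambda_B$ is the first inverse moment of the $B$-meson distribution amplitude. All convolutions converge.

The scale dependence checks (\ref{main}). The one-loop evolution is \cite{BMU}
\begin{equation}
\frac{dc_{15}}{d\ln\mu}=\frac{\alpha_s}{4\pi}(-10c_{15}+40c_{23}),\qquad
\frac{dc_{23}}{d\ln\mu}=\frac{\alpha_s}{4\pi}\left(-\frac16c_{15}+\frac{34}3c_{23}\right).
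\end{equation}
In units of $\alpha_s/4\pi$, the tree term of (\ref{main}) changes by $\frac29c_{15}+\frac{104}9c_{23}$. The logarithms in (\ref{V}) add $-\frac49c_{15}-\frac{16}3c_{23}$. The sum is $4C_F(\frac76c_{23}-\frac1{24}c_{15})$, which cancels the running of $f_\phi^TT_1$.

\subsection{Origin of the operators for heavy NP}\label{sec:origin}

Suppose that all new particles have masses of order $\Lambda\gg v=246$ GeV, and that they decouple into $SU(2)_L\times U(1)_Y$ invariant operators. We match at tree level in the electroweak interactions. There are three possible sources of $O_{15}$ and $O_{23}$.

(i) \emph{Contact terms.} The fields $\bar s_L\bar s_Lb_Rs_R$ carry hypercharge $-1$, so two Higgs doublets $H$ are required. The lowest operators have dimension eight:
\begin{equation}
{\cal L}_8=\frac{C_S}{\Lambda^4}(\bar qHb_R)(\bar qHs_R)+\frac{C_T}{\Lambda^4}(\bar q\sigma_{\mu\nu}Hb_R)(\bar q\sigma^{\mu\nu}Hs_R),
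\end{equation}
where $q$ is the doublet containing $s_L$. They give
\begin{equation}
(c_{15},c_{23})=\frac{v^2}{4\sqrt2G_F\lambda_t\Lambda^4}\,(C_S,C_T).
\label{dim8}
\end{equation}

(ii) \emph{Gauge bosons.} The $W$ cannot join four down-type quarks. Exchange of the $Z$ gives vector operators, up to terms with two more powers of external momenta. These we neglect, as usual.

(iii) \emph{The Higgs boson.} Its most general couplings are
\begin{equation}
{\cal L}=-h\,(Y_{sb}\,\bar s_Lb_R+Y_{bs}\,\bar b_Ls_R+Y_{ss}\,\bar s_Ls_R)+{\rm h.c.},
\end{equation}
and its exchange gives
\begin{equation}
c_{15}^{(0)}=\frac{Y_{sb}Y_{ss}}{2\sqrt2G_F\lambda_tm_h^2},\qquad
c_{17}^{(0)}=\frac{Y_{bs}^*Y_{ss}^*}{2\sqrt2G_F\lambda_tm_h^2}.
\label{hex}
\end{equation}
With the couplings taken at $\mu=m_h$, the one-loop QCD matching is \cite{BG}
\begin{equation}
c_{15}(m_h)=\left(1+\frac92\frac{\alpha_s}{4\pi}\right)c_{15}^{(0)},\qquad
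c_{23}(m_h)=-\frac18\frac{\alpha_s}{4\pi}c_{15}^{(0)}.
\label{match}
\end{equation}

Up to the $O(v^2/\Lambda^4)$ contact terms, the coefficients are therefore fixed by (\ref{hex}), whatever the dimension-six operators are. The same couplings determine two decay widths:
\begin{equation}
\Gamma_{bs}=\frac{3Km_h}{8\pi}\left(|Y_{sb}|^2+|Y_{bs}|^2\right),\qquad
\Gamma_{ss}=\frac{3Km_h}{8\pi}|Y_{ss}|^2,
\end{equation}
where $K=1+17\alpha_s/3\pi$ and $\Gamma_{bs}$ includes both charge states. Both are part of the undetected width $\Gamma_u$, so $\sqrt{\Gamma_{bs}\Gamma_{ss}}\le\Gamma_u/2$. Writing $\ta_{23}=\zeta c_{15}^{(0)}$ and $\ta_{25}=\zeta c_{17}^{(0)}$, we obtain
\begin{equation}
\ta\equiv\sqrt{|\ta_{23}|^2+|\ta_{25}|^2}
=\frac{2\sqrt2\,\pi|\zeta|\sqrt{\Gamma_{bs}\Gamma_{ss}}}{3KG_F|\lambda_t|m_h^3}
\le\frac{\sqrt2\,\pi|\zeta|\,\Gamma_u}{3KG_F|\lambda_t|m_h^3}.
\label{width}
\end{equation}
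Partial widths are positive, so no other operator can cancel these contributions to $\Gamma_u$. This distinguishes (\ref{width}) from limits based on $B_s$ mixing \cite{HKZ} or $B_s\to\mu^+\mu^-$. It also requires no relation between quark and lepton couplings.

\subsection{Higgs penguins in the MSSM}

In the MSSM all three neutral Higgs bosons contribute, and their couplings to $s$ and $\mu$ are related. Let $c_{19}$ multiply $\bar s(1+\gamma_5)b\,\bar s(1-\gamma_5)s$, and let $c_{21}$ multiply its parity image. As in \cite{HY}, we take a CP-conserving Higgs sector and leptonic coefficients $(m_\mu/m_s)c_i$. We match all three bosons at one scale.

The flavor-changing vertex is common to $c_{15}$ and $c_{19}$, and likewise to $c_{17}$ and $c_{21}$. Hence
\begin{equation}
c^{(0)}_{15}=\rho\,c_{19},\qquad c^{(0)}_{17}=\rho\,c_{21},\qquad\rho=\frac{G_+-G_-}{G_++G_-},
\end{equation}
for any squark mixing. Here $G_\pm$ are the zero-momentum CP-even and CP-odd propagators between the flavor-changing vertex and $H_d^0$.

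The ratio $\rho$ is easily found for the tree-level Higgs potential. The vertex involves only $\sin\beta\,H_d^0-\cos\beta\,H_u^{0*}$, because the orthogonal combination couples to the diagonal mass matrix. The CP-even mass matrix has determinant $m_A^2m_Z^2\cos^22\beta$, and inverting it gives
\begin{equation}
G_+=-\frac{\sin\beta}{m_A^2\cos2\beta},\qquad G_-=\frac{\sin\beta}{m_A^2},\qquad\rho=\cot^2\beta .
\label{rho}
\end{equation}
This agrees with the known vanishing at large $\tan\beta$ \cite{BLV}. Radiative corrections to the potential change $\rho$, so we keep it free.

The $B_s\to\mu^+\mu^-$ rate relative to the SM is $R=|P|^2+|S_\mu|^2$. If Higgs exchange is the only NP contribution, then
\begin{equation}
|S_\mu|=\frac{|1+\rho||c_{19}-c_{21}|}{c_0},\qquad
|P-1|=\frac{|1-\rho||c_{19}+c_{21}|}{c_0},\qquad
c_0=\frac{\alpha|C_{10}|}{\pi}\frac{m_s(m_b+m_s)}{m_{B_s}^2}.
\end{equation}
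Since $|S_\mu|^2+|P-1|^2\le(1+\sqrt R)^2$, the parallelogram identity gives, for $|\rho|<1$,
\begin{equation}
\ta\le|\zeta|\,c_0\,\frac{1+\sqrt R}{\sqrt2}\,\frac{|\rho|}{1-|\rho|}.
\label{mssm}
\end{equation}
Both chiralities may be present together, with arbitrary phases.

\section{Numerical Analysis}\label{sec:num}

\subsection{Numerical inputs}

The inputs are collected in Table \ref{tab}. We use $\Phi_M=6x\xb$, for which $\int dx\,\Phi_\phi k=1/3$. At $\mu=m_b$ this gives
\begin{equation}
V_{15}=\tfrac73+2\pi i,\qquad V_{23}=-9-6\pi i .
\end{equation}
With $\alpha_s=0.35$ at the intermediate scale of spectator scattering, Eq.~(\ref{r}) gives $r\simeq0.2$. We allow $0.1\le r\le0.4$.

\begin{table}[h]
\caption{Rounded input values \cite{PDG,BSZ,BIK}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
$|\lambda_t|=0.041$ & $m_h=125.2$ GeV & $\alpha_s(m_h)=0.112$ & $\alpha_s(m_b)=0.22$\\
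$m_s(m_h)=53$ MeV & $m_b(m_h)=2.79$ GeV & $\alpha=1/128$ & $|C_{10}|=4.2$\\
$f_B=0.19$ GeV & $\lambda_B=0.46$ GeV & $f_{K^*}^T=0.16$ GeV & $f_\phi^T(m_b)=0.17$ GeV\\
$T_1(0)=0.28$ & $T_1(m_\phi^2)=0.30$ & $T_2(m_\phi^2)=0.29$ &
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Experimental data}

The measured transverse branching fraction is $(1-f_L){\cal B}\simeq5\times10^{-6}$ \cite{PDG}. By (\ref{amp}), producing all of it from tensor operators would take
\begin{equation}
\ta_{\rm obs}\simeq7\times10^{-3}.
\end{equation}

ATLAS limits the undetected Higgs branching fraction to $0.12$ at 95\% CL, assuming that the $W$ and $Z$ couplings do not exceed their SM values \cite{ATLAS}. If the other partial widths are standard, this means $\Gamma_u<0.56$ MeV. We adopt the weaker value $\Gamma_u<0.8$ MeV, which allows a total width up to $6.7$ MeV.

For $B_s\to\mu^+\mu^-$, the measured branching fraction is $(3.34\pm0.27)\times10^{-9}$ \cite{PDG}, and the SM value is $(3.66\pm0.14)\times10^{-9}$ \cite{BBS}. Their ratio is below $1.08$ at $2\sigma$. Time integration makes this ratio at least $0.88R$ \cite{DB}, so $R<1.3$.

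\subsection{Size and phase of the amplitude}

We evaluate Eqs.~(3.11)--(3.18) of \cite{BJU} at $\alpha_s(m_h)/\alpha_s(m_b)=0.51$. The tensor operator of that reference has the opposite sign to ours. In our convention,
\begin{equation}
\begin{pmatrix}c_{15}\\c_{23}\end{pmatrix}_{m_b}=
\begin{pmatrix}1.606&-1.868\\0.0062&0.569\end{pmatrix}
\begin{pmatrix}c_{15}\\c_{23}\end{pmatrix}_{m_h}.
\end{equation}
Inserting this into (\ref{main}) gives the NLL amplitude for any source:
\begin{equation}
\ta_{23}=-(0.0635-0.070\,r+0.0103\,i)\,c_{15}(m_h)+(0.727+0.207\,r-0.030\,i)\,c_{23}(m_h).
\label{nll}
\end{equation}
For Higgs exchange, Eq.~(\ref{match}) then yields
\begin{equation}
\zeta=-(0.067-0.073\,r+0.011\,i).
\end{equation}
Over our range of $r$,
\begin{equation}
|\zeta|=0.061\text{--}0.039,\qquad\delta\equiv\arg(-\zeta)=10^\circ\text{--}16^\circ .
\end{equation}
The phase is the same for both chiralities. The fit of \cite{HY} gave $(30\pm85)^\circ$ and $(-38\pm70)^\circ$.

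Spectator scattering reduces the amplitude, and $|\zeta|<0.07$ holds for all $0\le r\le1.8$. We use this value below, so the Higgs-exchange bounds are insensitive to $\lambda_B$.

\subsection{Bounds for general heavy NP}

Equation (\ref{width}) now gives our main result,
\begin{equation}
\ta<7.4\times10^{-5}\;\frac{\Gamma_u}{0.8\ {\rm MeV}},
\label{bound}
\end{equation}
for arbitrary $Y_{sb}$, $Y_{bs}$ and $Y_{ss}$. This is about 1\% of the observed transverse amplitude, and it can shift $f_L$ by at most $0.006$.

Reaching (\ref{bound}) requires a strange Yukawa coupling more than twenty times its SM value. If $Y_{ss}=\kappa_sm_s/v$, then $\Gamma_{bs}<0.8$ MeV alone gives
\begin{equation}
\ta<4.8\times10^{-6}\,|\kappa_s| .
\label{bound2}
\end{equation}
At first order in the dimension-six coefficients, $\kappa_s=1$ in this formula. The bound is then more than a hundred times stronger than (\ref{old}).

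The remainder follows from (\ref{dim8}) and (\ref{nll}). With $C_{S,T}$ taken at $\mu=m_h$,
\begin{equation}
|\Delta\ta_{23}|\le\left(1.5\times10^{-3}|C_S|+1.9\times10^{-2}|C_T|\right)\left(\frac{1\ {\rm TeV}}{\Lambda}\right)^4,
\label{rest}
\end{equation}
and similarly for $\ta_{25}$. For $|C_{S,T}|\le1$ it is below (\ref{bound}) once $\Lambda>4.1$ TeV.

Heavy spin-0 exchange can proceed in the color-singlet, octet or sextet channel. The triplet does not couple to $s_Ls_L$. The three channels give $O_{15}$, $\frac12O_{16}-\frac16O_{15}$ and $O_{15}+O_{16}$, respectively. By (\ref{fierz}),
\begin{equation}
(C_S,C_T)=C\,(1,0),\qquad C\left(-\tfrac5{12},-\tfrac1{16}\right),\qquad C\left(\tfrac12,-\tfrac18\right).
\end{equation}
In each case (\ref{nll}) gives $|\Delta\ta_{23}|<2.9\times10^{-3}|C|(1\ {\rm TeV}/\Lambda)^4$. Reaching $\ta_{\rm obs}$ through any one channel requires $\Lambda\lesssim0.8\,|C|^{1/4}$ TeV.

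Electroweak loops are not included in these bounds, but they obey a selection rule. Under a common phase rotation of the right-handed down-type quarks, $O_{15}$ and $O_{23}$ have charge two. Baryon-number conserving dimension-six operators have charge at most one \cite{Warsaw}. Every single insertion therefore needs a down-type Yukawa coupling. Dimensional analysis with $y_b/16\pi^2$ suggests $c_i\sim10^{-4}(1\ {\rm TeV}/\Lambda)^2$, up to logarithms. This is an estimate and not a bound.

\subsection{MSSM and $B_s\to\mu^+\mu^-$}

With $c_0=5.5\times10^{-5}$ and $R<1.3$, Eq.~(\ref{mssm}) becomes
\begin{equation}
\ta<5.9\times10^{-6}\,\frac{|\rho|}{1-|\rho|}.
\end{equation}
The MSSM range found in \cite{HY} corresponds to $|\rho|<0.18$, for which $\ta<1.3\times10^{-6}$. This is more than 400 times below (\ref{old}). It is also about ten times below what the $B_s\to\mu^+\mu^-$ limit used in \cite{HY} implies for the same range.

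For the tree-level Higgs potential, Eq.~(\ref{rho}) gives $\ta<5.9\times10^{-6}/(\tan^2\beta-1)$, which is $6\times10^{-8}$ at $\tan\beta=10$. Threshold corrections to the strange coupling, for which Ref.~\cite{BLV} allows a factor of three, are not included in these numbers.

\section{Summary}\label{sec:sum}

We have obtained the transverse $B\to\phi K^*$ amplitude of scalar and tensor operators at NLL order and leading power. For Higgs exchange its strong phase is $10^\circ$--$16^\circ$.

For arbitrary heavy NP, the tree-level amplitude consists of Higgs exchange and a dimension-eight contact term. The Higgs width limits the first to $\ta<7.4\times10^{-5}$, about 1\% of the observed amplitude. The second is bounded in (\ref{rest}). Directly generated tensor operators, which were left open in \cite{HY}, thus cannot explain the polarization through dimension-six interactions at tree level. For MSSM Higgs penguins the bound is about $10^{-6}$ or less. None of these limits relies on a fit of annihilation amplitudes.

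We have not excluded the dimension-eight term by data. A tensor explanation remains possible if new particles lie near or below 1 TeV, or at a few TeV with strong couplings. Such models have to be tested individually.

\appendix

\section{Vertex corrections}\label{app:v}

\subsection{Direct contraction}

Let $m=m_b$. The $b$ quark has momentum $P=p+q$, with $p^2=q^2=0$. The recoiling quark carries $p$, and the quark and antiquark of the $\phi$ carry $xq$ and $\xb q$.

Consider first a color-crossed operator $\Gamma\otimes\Gamma'$ whose second bilinear creates the $\phi$. Gluons attached to a single bilinear are contained in $f_\phi^T$ and $T_1$. In Feynman gauge, the other four diagrams give
\begin{align}
\delta M&=\frac{C_F}{N_c}g_s^2\int\frac{d^D\ell}{(2\pi)^D}\frac{-i}{\ell^2}\,K_\mu\otimes J^\mu,\nonumber\\
K_\mu&=\frac{\Gamma(2P_\mu+\slashed\ell\gamma_\mu)}{\ell^2+2P\cdot\ell}+\frac{(2p_\mu-\gamma_\mu\slashed\ell)\Gamma}{\ell^2-2p\cdot\ell},\nonumber\\
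J^\mu&=\frac{(2xq^\mu+\gamma^\mu\slashed\ell)\Gamma'}{\ell^2+2xq\cdot\ell}-\frac{\Gamma'(2\xb q^\mu+\slashed\ell\gamma^\mu)}{\ell^2+2\xb q\cdot\ell}.
\label{KJ}
\end{align}
Diagrams 1 and 2 join the $b$ to the quark and antiquark of the $\phi$. Diagrams 3 and 4 join the recoiling quark to them. We introduce Feynman parameters $\alpha$ for $K$ and $\beta$ for $J$, with $\alpha+\beta\le1$. The denominators become
\begin{equation}
\Delta_1=m^2\alpha(\alpha+\beta x),\qquad\Delta_3=-m^2\alpha\beta x-i0,
\end{equation}
with $x\to\xb$ for $\Delta_{2,4}$. From now on we omit the factor $\alpha_sC_F/4\pi N_c$.

The terms quadratic in the shifted loop momentum are $\pm\frac12\Gamma(\epsilon)\int d\alpha\,d\beta\,(\mu^2/\Delta_j)^\epsilon$ times a Dirac structure. Their sum is
\begin{equation}
\delta M_{\rm UV}=\tfrac14U_B\,[I_b(x)+I_s(\xb)]-\tfrac14U_C\,[I_b(\xb)+I_s(x)],
\label{UV}
\end{equation}
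where
\begin{equation}
I_b(x)=\frac1\epsilon-L+3+\frac{x\ln x}{\xb},\qquad I_s(x)=\frac1\epsilon-L+3-\ln x+i\pi .
\end{equation}
The structures are $U_B=\Gamma\gamma_\nu\gamma_\mu\otimes\gamma^\mu\gamma^\nu\Gamma'$ and $U_C=\gamma_\mu\gamma_\nu\Gamma\otimes\gamma^\mu\gamma^\nu\Gamma'$. Later we also need the single-line structure $U_A=\gamma_\mu\gamma_\nu\Gamma\gamma^\nu\gamma^\mu\otimes\Gamma'$. Using (\ref{scheme}) and $(U_B+U_C)T=(10D-16)T$, we have
\begin{equation}
\begin{array}{ll}
U_AS=D^2S,&U_AT=O(\epsilon^2),\\
U_BS=DS+T,\qquad&U_BT=(48-80\epsilon)S+(12-8\epsilon)T,\\
U_CS=DS-T,&U_CT=-(48-80\epsilon)S+(12-12\epsilon)T.
\end{array}
\label{U}
\end{equation}

The remaining terms are $\sum_j(-1)^j\int d\alpha\,d\beta\,(\mu^2/\Delta_j)^\epsilon N_j/\Delta_j$. The equations of motion give
\begin{align}
N_1&=\Gamma(2\bar\alpha P_\mu+\alpha m\gamma_\mu-\beta x\slashed q\gamma_\mu)\otimes(2x\bar\beta q^\mu-\alpha\gamma^\mu\slashed P)\Gamma',\nonumber\\
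N_3&=(2\bar\alpha p_\mu+\beta x\gamma_\mu\slashed q)\Gamma\otimes(2x\bar\beta q^\mu+\alpha\gamma^\mu\slashed p)\Gamma'.
\end{align}
For $N_{2,4}$ one replaces $x$ by $\xb$ and reverses the order of the matrices on the second line. Only the term $2x\bar\alpha\bar\beta m^2\,\Gamma\otimes\Gamma'$ is infrared singular. It has the tree structure, so the rest can be reduced in four dimensions.

We use helicity spinors with $\langle pq\rangle[qp]=m^2$. The $b$ spinor is $|\lambda\rangle+|\tilde\lambda]$, with $\slashed P|\tilde\lambda]=m|\lambda\rangle$. Between four spinors, dropping a common normalization,
\begin{equation}
\Gamma\otimes\Gamma'=u\langle12\rangle\langle34\rangle+w\langle14\rangle\langle32\rangle,
\end{equation}
with $(u,w)=(1,0)$ for $S$ and $(-4,8)$ for $T$. The external spinors are $(p,\lambda,q,q)$. The tree amplitude is thus $wE$, with $E=\langle pq\rangle\langle q\lambda\rangle$.

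The identity $\langle a|\gamma_\mu|b]\langle c|\gamma^\mu|d]=2\langle ac\rangle[db]$ gives $\Gamma\slashed q\otimes\Gamma'=0$ and, in units of $2m^2E$,
\begin{equation}
\begin{array}{ll}
m\Gamma\gamma_\mu\otimes\gamma^\mu\slashed P\Gamma'=-(u+w),\qquad&m\Gamma\gamma_\mu\otimes\Gamma'\slashed P\gamma^\mu=u,\\
\Gamma\slashed q\gamma_\mu\otimes\gamma^\mu\slashed P\Gamma'=u+w,&\Gamma\slashed q\gamma_\mu\otimes\Gamma'\slashed P\gamma^\mu=-u,\\
\gamma_\mu\slashed q\Gamma\otimes\gamma^\mu\slashed p\Gamma'=-u,&\gamma_\mu\slashed q\Gamma\otimes\Gamma'\slashed p\gamma^\mu=u+w.
\end{array}
\end{equation}
Therefore
\begin{equation}
\begin{array}{ll}
N_1=2E[m^2w\bar\alpha(x\bar\beta-\alpha)+(u+w)\Delta_1],\quad&N_2=2E[m^2w\bar\alpha(\xb\bar\beta-\alpha)-u\Delta_2],\\
N_3=2E[m^2wx\bar\alpha\bar\beta+u\Delta_3],&N_4=2E[m^2w\xb\bar\alpha\bar\beta-(u+w)\Delta_4].
\end{array}
\end{equation}
The terms proportional to $\Delta_j$ integrate to $-(4u+2w)E$.

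For the other terms, the $x$-independent parts cancel between quark and antiquark. Up to such parts,
\begin{align}
\int d\alpha\,d\beta\,\frac{2m^2\bar\alpha(x\bar\beta-\alpha)\mu^{2\epsilon}}{\Delta_1^{1+\epsilon}}
&=\ln^2x-2\left(\frac1\epsilon-L+2\right)\ln x-2\Li\!\left(-\frac{\xb}x\right)+\frac{2\ln x}{\xb},\nonumber\\
-\int d\alpha\,d\beta\,\frac{2m^2x\bar\alpha\bar\beta\mu^{2\epsilon}}{\Delta_3^{1+\epsilon}}
&=\ln^2x-2\left(\frac1\epsilon-L+2+i\pi\right)\ln x .
\end{align}
The first integral separates in the variables $\alpha+\beta$ and $\alpha/(\alpha+\beta)$. The second is a Dirichlet integral. The infrared poles cancel in their difference, which is
\begin{equation}
f(x)=2\Li(-\xb/x)-2\ln x/\xb-2\pi i\ln x .
\end{equation}
Altogether,
\begin{equation}
\delta M=\delta M_{\rm UV}+E\left\{w[f(x)-f(\xb)]-4u-2w\right\}.
\label{total}
\end{equation}
We subtract the ultraviolet poles and divide by the tree value $8E$ of $T$. Since the tree value of $S$ is zero, the kernels are
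\begin{equation}
v_S=-L+\tfrac52+\tfrac12\pi i+\tfrac14k(x),\qquad v_T=2+g(x).
\label{vST}
\end{equation}

As a check, we apply the same formulas to $(V-A)\otimes(V-A)$. Then $U_B=4-8\epsilon$ and $U_C=16-4\epsilon$ times the tree, and the second term of (\ref{total}) becomes $f(x)-f(\xb)+2$ times the tree. The result is
\begin{equation}
6L-18-3\pi i+(2-3x)\left(\frac{\ln x}{\xb}-\frac{\ln\xb}x\right)+\left[2\Li\!\left(-\frac{\xb}x\right)-2\pi i\ln x-(x\leftrightarrow\xb)\right].
\end{equation}
This is the known SM kernel \cite{BBNS}, including its constant and imaginary parts.

\subsection{Exchange contraction}

The operators $O_{15}$ and $O_{23}$ are products of color singlets, so the four diagrams above vanish for their direct contractions. These contribute exactly $c_{23}$ at this order.

In the exchange contraction the $\phi$ takes one field from each bilinear. In four dimensions this equals minus the direct contraction of a color-crossed operator with structure $F(\Gamma\otimes\Gamma')$, where
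\begin{equation}
FS=\tfrac12S+\tfrac18T,\qquad FT=6S-\tfrac12T .
\end{equation}
The Fierz relation receives a finite one-loop correction \cite{BMU,AP}, which we now calculate.

The correction is local, so we may use a four-dimensional infrared regulator. The two forms of the operator then differ only through the $O(\epsilon)$ parts of (\ref{U}) multiplying ultraviolet poles. There are two diagrams each of types $A$, $B$ and $C$, with poles $1/4\epsilon$, $1/4\epsilon$ and $-1/4\epsilon$. The Fierz transformation interchanges $A$ and $B$. After projection on a color-singlet $\phi$, all six diagrams have the color factor $C_F/N_c$.

Let $\cal U$ be the coefficient of $\epsilon$ in $U_A+U_B-U_C$:
\begin{equation}
{\cal U}S=-16S,\qquad{\cal U}T=-160S+4T .
\end{equation}
The correction is $\frac12(F{\cal U}-{\cal U}F)$. Its $T$ component is $\frac12(-2-\frac12)=-\frac54$ when it acts on $S$, and $\frac12(-22+2)=-10$ when it acts on $T$. The exchange contractions are therefore
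\begin{align}
O_{15}:&\quad-\frac1{N_c}\left[\frac18+\frac{\alpha_sC_F}{4\pi}\left(\frac{v_S}2+\frac{v_T}8-\frac54\right)\right],\nonumber\\
O_{23}:&\quad-\frac1{N_c}\left[-\frac12+\frac{\alpha_sC_F}{4\pi}\left(6v_S-\frac{v_T}2-10\right)\right].
\end{align}
Substituting (\ref{vST}) gives (\ref{V}).

There is one further check. Changing $14\epsilon$ to $(14+n)\epsilon$ in (\ref{scheme}) shifts $v_T$ by $n$ and the constant $-\frac54$ by $-n/8$. Thus $V_{15}$ is unchanged, as it must be for a scalar insertion.

\section{Spectator scattering}\label{app:s}

A gluon of momentum $\ell\simeq\bar yp$ turns the soft spectator into the antiquark of the $\bar K^*$. The leading $B$-meson projector is proportional to $(\slashed P+m)\slashed q\gamma_5$. The transverse twist-2 projector of the $\bar K^*$ is proportional to $|p\rangle\langle p|$.

Together they amount to setting $|\lambda\rangle=m|q\rangle$ and contracting the gluon vertex with $e^\mu=\langle p|\gamma^\mu|q]$. They also supply a factor that is common to all emission diagrams and contains the gluon propagator. The vector $e$ satisfies
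\begin{equation}
e\cdot p=e\cdot q=0,\qquad\langle q|\slashed e\slashed p=-2m^2\langle p|,\qquad\slashed p\slashed e|q\rangle=-2m^2|p\rangle .
\end{equation}

Emission from the constituents of the $\phi$ is described by $J$ in (\ref{KJ}), whose eikonal terms cancel. For a color-crossed operator it gives
\begin{equation}
\frac1{N_cm^2}\,\Gamma\otimes\left(\frac{\slashed e\slashed p\,\Gamma'}x-\frac{\Gamma'\slashed p\slashed e}{\xb}\right)
=-\frac{2m\langle pq\rangle^2}{N_c}\left(\frac{u+w}x+\frac u{\xb}\right).
\label{sp}
\end{equation}

To fix the common factor, consider emission from the $b$ quark in the color-singlet tensor operator. It gives $\Gamma\slashed p\slashed e\otimes\Gamma'/m^2=16m\langle pq\rangle^2$. This diagram is the known symmetry-breaking spectator term in the tensor form factor \cite{BF},
\begin{equation}
\delta T_1=\frac{\pi\alpha_sC_F}{N_c}\frac{f_Bf_{K^*}^T}{m_B\lambda_B}\int_0^1\frac{dy}{\bar y}\Phi_{K^*}(y).
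\end{equation}
Taking the ratio, the contribution of (\ref{sp}) to $\ta_{23}$ per unit Wilson coefficient is
\begin{equation}
-\frac1{8N_c}\frac{\delta T_1}{T_1}\int_0^1dx\,\Phi_\phi(x)\left(\frac{u+w}x+\frac u{\xb}\right).
\end{equation}
The exchange contractions $-FS$ and $-FT$ have $(u,w)=(0,-1)$ and $(-8,4)$. For symmetric $\Phi_\phi$ they give $r/8N_c$ and $3r/2N_c$, which completes the derivation of (\ref{main}).

\begin{thebibliography}{99}
\bibitem{LHCb} R.~Aaij {\it et al.} [LHCb], JHEP {\bf 05}, 069 (2014).
\bibitem{Kagan} A.~L.~Kagan, Phys.\ Lett.\ B {\bf 601}, 151 (2004).
\bibitem{BRY} M.~Beneke, J.~Rohrer and D.~Yang, Nucl.\ Phys.\ B {\bf 774}, 64 (2007).
\bibitem{DY} P.~K.~Das and K.~C.~Yang, Phys.\ Rev.\ D {\bf 71}, 094002 (2005).
\bibitem{CLY} Q.~Chang, X.~Q.~Li and Y.~D.~Yang, JHEP {\bf 06}, 038 (2007).
\bibitem{DIL} A.~Datta, M.~Imbeault and D.~London, arXiv:0811.2957.
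\bibitem{CKKN} D.~Choudhury, S.~Kumbhakar, A.~Kundu and S.~Nandi, arXiv:2601.05324.
\bibitem{HY} H.~Hatanaka and K.~C.~Yang, arXiv:0711.3086.
\bibitem{BLV} M.~Beneke, X.~Q.~Li and L.~Vernazza, arXiv:0901.4841.
\bibitem{HKWY} C.~S.~Huang, P.~Ko, X.~H.~Wu and Y.~D.~Yang, arXiv:hep-ph/0511129.
\bibitem{Cai} F.~M.~Cai, W.~J.~Deng, X.~Q.~Li and Y.~D.~Yang, arXiv:2103.04138.
\bibitem{JMS} E.~E.~Jenkins, A.~V.~Manohar and P.~Stoffer, JHEP {\bf 03}, 016 (2018).
\bibitem{AGC} R.~Alonso, B.~Grinstein and J.~Martin Camalich, Phys.\ Rev.\ Lett.\ {\bf 113}, 241802 (2014).
\bibitem{CHM} A.~Crivellin, J.~Heeck and D.~M\"uller, arXiv:1710.04663.
\bibitem{BMU} A.~J.~Buras, M.~Misiak and J.~Urban, arXiv:hep-ph/0005183.
\bibitem{BG} A.~J.~Buras and J.~Girrbach, arXiv:1201.1302.
\bibitem{HKZ} R.~Harnik, J.~Kopp and J.~Zupan, arXiv:1209.1397.
\bibitem{PDG} S.~Navas {\it et al.} [Particle Data Group], Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
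\bibitem{BSZ} A.~Bharucha, D.~M.~Straub and R.~Zwicky, JHEP {\bf 08}, 098 (2016).
\bibitem{BIK} V.~M.~Braun, D.~Yu.~Ivanov and G.~P.~Korchemsky, Phys.\ Rev.\ D {\bf 69}, 034014 (2004).
\bibitem{ATLAS} ATLAS Collaboration, Nature {\bf 607}, 52 (2022).
\bibitem{BBS} M.~Beneke, C.~Bobeth and R.~Szafron, JHEP {\bf 10}, 232 (2019).
\bibitem{DB} K.~De Bruyn {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 109}, 041801 (2012).
\bibitem{BJU} A.~J.~Buras, S.~J\"ager and J.~Urban, arXiv:hep-ph/0102316.
\bibitem{Warsaw} B.~Grzadkowski, M.~Iskrzy\'nski, M.~Misiak and J.~Rosiek, JHEP {\bf 10}, 085 (2010).
\bibitem{BBNS} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda, Nucl.\ Phys.\ B {\bf 606}, 245 (2001).
\bibitem{AP} J.~Aebischer and M.~Pesut, arXiv:2208.10513.
\bibitem{BF} M.~Beneke and T.~Feldmann, Nucl.\ Phys.\ B {\bf 592}, 3 (2001). We use the sign convention of M.~Beneke, T.~Feldmann and D.~Seidel, Nucl.\ Phys.\ B {\bf 612}, 25 (2001).
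\end{thebibliography}
\end{document}
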